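\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HS}{H_{S^1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[Rigidity for smooth circle actions on four-manifolds]{Equivariant cohomological rigidity for smooth circle actions on four-manifolds}
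\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm, Kessler, and Tolman proved that every isomorphism between the equivariant cohomology algebras of two compact Hamiltonian $S^1$-four-manifolds is induced by an equivariant diffeomorphism. We drop the symplectic hypothesis and determine exactly which smooth actions are rigid in this sense. Our criterion covers every action on a closed simply connected four-manifold, and more generally every action with a fixed point on a closed orientable four-manifold whose fundamental group is a free product of surface groups and a free group. In the simply connected case there is a dichotomy: either the action is rigid, or it shares its algebra with infinitely many other actions. In that case we also show that an algebra isomorphism is induced by an equivariant homotopy equivalence if and only if it preserves the first equivariant Pontryagin class.
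\end{abstract}

\maketitle

\section{Introduction}

How much of a group action can be recovered from its equivariant cohomology? For toric manifolds, Masuda showed that the equivariant cohomology algebra determines the action up to equivariant diffeomorphism \cite{Ma}. For Hamiltonian circle actions on compact four-manifolds, Holm and Kessler showed that the algebra encodes a labeled graph, the dull graph \cite{HK}. Holm, Kessler, and Tolman then proved that every isomorphism between the algebras of two such manifolds is induced by an equivariant diffeomorphism \cite[Theorem~1.1]{HKT}. Their proof rests on symplectic blowups and on Karshon's classification \cite{Ka}.

Smooth circle actions on four-manifolds form a much larger class. Fintushel classified them by their weighted orbit spaces \cite{F2,F3}. Hart recently gave a smooth proof that a simply connected action is determined by a graph of weights, provided that this graph has no cycles \cite[Theorem~4.9]{Ha}. On the other hand, Fintushel and Pao used knots to construct infinitely many actions on $S^4$ with the same fixed point data \cite{F1,Pao}. So the Hamiltonian theorem cannot hold for all smooth actions, and the problem is to decide for which actions it does.

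We need some terminology. An {\bf $S^1$-four-manifold} is a closed, connected, orientable smooth four-manifold with an effective smooth circle action. Coefficients are integral unless stated otherwise. An {\bf algebra isomorphism} is an isomorphism of graded algebras over $\HS^*(\mathrm{pt})=\Z[t]$. An {\bf isotropy sphere of order $k\ge2$} is an invariant two-sphere with generic stabilizer $\Z_k$; it has two fixed points, its poles. A {\bf cycle} is a closed necklace of two or more isotropy spheres joined at their poles. A group is {\bf admissible} if it is a free product of finitely many infinite cyclic groups and fundamental groups of closed orientable surfaces. The trivial group is admissible, as is the fundamental group of every compact Hamiltonian $S^1$-four-manifold.

We say that an $S^1$-four-manifold $M$ is {\bf strongly rigid} if, for every $S^1$-four-manifold $\wt M$ with $\pi_1(\wt M)\cong\pi_1(M)$, every algebra isomorphism $\HS^*(\wt M)\to\HS^*(M)$ is induced by an equivariant diffeomorphism $M\to\wt M$. Some condition on $\pi_1(\wt M)$ is unavoidable; see Remark~\ref{rem:limits}. Our main result is the following.

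\begin{Theorem}\label{thm:main}
Let $M$ be an $S^1$-four-manifold with admissible fundamental group and at least one fixed point. Then $M$ is strongly rigid if and only if all of the following hold:
\begin{enumerate}
\item\label{c1} the map $H_1(M^{S^1})\to H_1(M)$ is onto;
\item\label{c2} there is no cycle of isotropy spheres; and
\item\label{c3} every isotropy sphere that meets no other isotropy sphere has prime power order.
\end{enumerate}
If \eqref{c1} holds but \eqref{c2} or \eqref{c3} fails, then infinitely many $S^1$-four-manifolds, no two of them equivariantly homeomorphic, have the same fundamental group and the same equivariant cohomology algebra as $M$.
\end{Theorem}

The proof goes through the orbit space $X=M/S^1$, which is a compact three-manifold. The cycles project to a link $L\subset X$. The next theorem identifies the information that the algebra misses, with no assumption on the fundamental group. We write $p_1$ for the first equivariant Pontryagin class. Roughly, a homeomorphism of orbit spaces is compatible with an algebra isomorphism if the two agree on the boundary and on the link; see Definition~\ref{def:compatible}.

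\begin{Theorem}\label{thm:realize}
Let $M$ and $\wt M$ be $S^1$-four-manifolds such that $\HS^*(M)$ is a free $\Z[t]$-module, and let $\Lambda\colon\HS^*(\wt M)\to\HS^*(M)$ be an algebra isomorphism.
\begin{enumerate}
\item[(a)] $\Lambda$ is induced by an equivariant diffeomorphism if and only if it preserves $p_1$ and is compatible with some homeomorphism $(X,L)\to(\wt X,\wt L)$.
\item[(b)] Suppose that both fundamental groups are admissible and that $L$ and $\wt L$ are trivial links, possibly empty. Then $\Lambda$ is induced by an equivariant diffeomorphism if and only if it preserves $p_1$.
\end{enumerate}
\end{Theorem}

For two Hamiltonian actions, the hypotheses of (b) hold and $p_1$ is automatically preserved. Thus Theorem~\ref{thm:realize} contains the theorem of Holm, Kessler, and Tolman; see Corollary~\ref{cor:ham}. For simply connected manifolds, Theorem~\ref{thm:main} applies to every action.

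\begin{Corollary}\label{cor:sc}
For a simply connected $S^1$-four-manifold $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is strongly rigid;
\item[(ii)] up to equivariant homeomorphism, only finitely many simply connected $S^1$-four-manifolds have the same equivariant cohomology algebra as $M$;
\item[(iii)] conditions \eqref{c2} and \eqref{c3} of Theorem~\ref{thm:main} hold.
\end{enumerate}
In particular, $M$ is strongly rigid if the action is semifree.
\end{Corollary}

\begin{proof}
There is a fixed point because $\chi(M)\ge2$, and condition \eqref{c1} is vacuous. Theorem~\ref{thm:main} gives (ii)$\Rightarrow$(iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear.
\end{proof}

Although rigidity can fail, a homotopical version holds for all simply connected actions.

\begin{Theorem}\label{thm:homotopy}
Let $M$ and $\wt M$ be simply connected $S^1$-four-manifolds, and let $\Lambda\colon\HS^*(\wt M)\to\HS^*(M)$ be an algebra isomorphism.
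\begin{enumerate}
\item[(a)] There are an $S^1$-four-manifold $M'$ and equivariant maps $f\colon M\to M'$ and $\wt f\colon\wt M\to M'$, both ordinary homotopy equivalences, such that $\Lambda=f^*\circ(\wt f^*)^{-1}$.
\item[(b)] $\Lambda$ is induced by an equivariant homotopy equivalence if and only if it preserves $p_1$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Let $S^4(a,b)$ be the unit sphere in $\C^2\oplus\R$, where the circle acts on $\C^2$ with coprime positive weights $a$ and $b$. Its algebra is $\Z[t,x]/(x^2-ab\,t^2x)$, so $S^4(6,1)$ and $S^4(2,3)$ have the same algebra. This explains condition \eqref{c3}. A related failure to see how different primes interact was found in dimension six in \cite{GKZ}. Even Hamiltonian actions need not be rigid among smooth ones. By Corollary~\ref{cor:sc}, the rotation of $S^2\times S^2$ with speeds $1$ and $k\ge2$ is strongly rigid exactly when $k$ is a prime power. The action on $\CP^2$ with weights $(0,a,a+b)$ is strongly rigid exactly when $a=1$ or $b=1$.
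\end{Remark}

\begin{Remark}\label{rem:limits}
Suppose that $M$ has a fixed point. Replace a neighborhood $D^3\times S^1$ of a free orbit by $P\times S^1$, where $P$ is a punctured Poincar\'e homology sphere. This changes $\pi_1(M)$ but not the algebra, which is why the definition of strong rigidity fixes the fundamental group. Admissibility cannot be dropped from Theorem~\ref{thm:main} either; see Remark~\ref{rem:knot}. We do not treat actions without fixed points, which occur only when $\chi(M)=0$. When \eqref{c1} fails, we exhibit an automorphism of the algebra that is not induced by a diffeomorphism, but we do not decide whether the algebra still determines the action.
\end{Remark}

Section~\ref{sec:graphs} extends dull graphs to smooth actions. In Section~\ref{sec:algebra} we compute the algebra and find all isomorphisms between two such algebras. In Section~\ref{sec:orbit} we prove Theorem~\ref{thm:realize}. There we follow Fintushel's method of working outward from the singular set, a route to the topological classification that is also suggested in the introduction of \cite{HKT}. The additional ingredient is a realization theorem for three-manifolds with admissible fundamental group. Theorems~\ref{thm:main} and~\ref{thm:homotopy} are proved in Sections~\ref{sec:main} and~\ref{sec:homotopy}.

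\section{Dull graphs of smooth actions}\label{sec:graphs}

In this section we recall the local structure of smooth actions \cite{F2,F3} and define their dull graphs. We then show that the dull graph determines a neighborhood of the singular set.

Let $M$ be an oriented $S^1$-four-manifold. Write $F$ for the fixed set and $S$ for the {\bf singular set}, that is, the set of points with nontrivial stabilizer. Write $Y^*\subset X$ for the image of an invariant subset $Y$. The slice theorem gives the following description.
\begin{itemize}
\item At an isolated fixed point $p$, the circle acts on $T_pM\cong\C^2$ with coprime positive {\bf weights} $m$ and $n$. The {\bf sign} $\eps(p)$ is $+1$ if the complex orientation is that of $M$, and $-1$ otherwise. Set $e(p)=\eps(p)mn$.
\item The normal bundle of a fixed surface $\Sigma$ is a complex line bundle on which the circle acts with weight one. This orients $\Sigma$. Let $u_\Sigma\in H^2(\Sigma)$ be the positive generator and $e(\Sigma)$ the self-intersection.
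\item A finite stabilizer acts on its three-dimensional slice by rotations about an axis. So the orbits with nontrivial finite stabilizer form open arcs and circles in $X$. The arcs correspond to the isotropy spheres, and the circles to {\bf exceptional tori}.
\end{itemize}
The space $X$ is a compact topological three-manifold whose boundary is the union of the fixed surfaces. We orient it using the orientations of $M$ and of the orbits, with the convention that $\partial X$ receives the orientation above.

Each weight $k\ge2$ at an isolated fixed point belongs to one isotropy sphere of order $k$. Hence each component of $S$ is a fixed surface, an exceptional torus, a cycle, or a {\bf chain}, that is, a linear string of isotropy spheres or a single point. The cycles project to a link $L$ in the interior of $X$, and the exceptional tori to a link $L_0$.

A {\bf regular neighborhood} $N$ of $S$ is a closed invariant neighborhood made of small linear balls about the isolated fixed points and thinner tubes about the surfaces in $S$, with corners rounded. Its quotient $N^*$ consists of a collar of $\partial X$, a ball for each chain, and a solid torus around each component of $L\cup L_0$. Set $M_0=M\smallsetminus\Int N$. Then $M_0\to X_0:=M_0^*$ is a smooth principal circle bundle.

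\begin{Definition}
The {\bf dull graph} of $M$ has the components of $F$ as vertices and the isotropy spheres as edges. An isolated fixed point is labeled by its sign, a fixed surface by its genus and self-intersection, and an edge by its order.

A {\bf bigon} is a cycle of two spheres. The {\bf reduced dull graph} is obtained by replacing the two edges of each bigon by one edge, labeled by the product of their orders. For distinct isolated fixed points $p$ and $q$, let $k(p,q)$ be the label of the edge joining them in the reduced dull graph, or $1$ if there is no such edge.
\end{Definition}

For a Hamiltonian action, $\eps(p)=+1$ exactly at the extrema of the moment map, so we recover the dull graph of \cite{HK}. Similar graphs for smooth actions appear in \cite{JM,Ha}. Note that $|e(p)|=\prod_{q\ne p}k(p,q)$. Note also that an isomorphism of reduced dull graphs comes from an isomorphism of dull graphs, necessarily unique, if and only if it preserves the weights at each isolated fixed point.

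\begin{Lemma}\label{lem:signs}
Let $C$ be a component of $S$ that contains exactly two fixed points. Then the two points have the same weights $a$ and $b$. If $ab>2$, they have opposite signs.
\end{Lemma}

\begin{proof}
Either $C$ is a single sphere and one weight at each pole is $1$, or $C$ is a bigon. This gives the first claim. An isotropy sphere of order $k$ with poles $p$ and $q$, at which the other weights are $m$ and $n$, has self-intersection $(\eps(p)m+\eps(q)n)/k$ \cite[\S4.2]{JM}. So if the signs agree, then $a\mid2b$ and $b\mid2a$. As $a$ and $b$ are coprime, $ab\le2$.
\end{proof}

\begin{Lemma}\label{lem:nbhd}
Let $C$ and $\wt C$ be components of the singular sets of two oriented $S^1$-four-manifolds, and assume that they are not exceptional tori. Every isomorphism $\psi$ between the corresponding components of the dull graphs is induced by an orientation-preserving equivariant diffeomorphism $h$ between neighborhoods of $C$ and $\wt C$.

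If $C$ is a fixed surface, then $h|_C$ may be any orientation-preserving diffeomorphism. If $C$ is a cycle, then $h$ can be modified so that the induced map of solid tori changes by any given power of the twist along a meridian disc.
\end{Lemma}

\begin{proof}
For fixed surfaces, this holds because complex line bundles are classified by degree. In the other cases, choose invariant metrics that are flat near the fixed points. The graph records the sign and the weights at each fixed point $p\in C$. So there is an orientation-preserving equivariant isometry $h_p$ from a neighborhood of $p$ to one of $\psi(p)$.

Consider an isotropy sphere in $C$ with poles $p$ and $q$, and the corresponding sphere in $\wt C$. Orient each by the direction from the first pole to the second, followed by the direction of the orbits. Their normal bundles become Hermitian line bundles, and $h_p$ and $h_q$ give equivariant unitary isomorphisms between them near the poles. Over the remaining annuli, we can write the bundles as $[0,1]\times E$ and $[0,1]\times\wt E$, where $E$ and $\wt E$ are equivariant Hermitian line bundles over an orbit. We can do this so that $h_p$ and $h_q$ preserve the first coordinate near the ends.

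The group $G$ of equivariant unitary bundle automorphisms of $E$, not required to fix the base pointwise, acts simply transitively on the unit circle bundle of $E$. So $G$ is a two-torus, and the space of isomorphisms $E\to\wt E$ is connected. Hence the isomorphisms given near the poles extend over the whole sphere. Doing this for each sphere and applying the normal exponential maps, we obtain $h$.

Finally, we may change the extension by any loop in $G$. The circle $G/S^1$ is the rotation group of the quotient of the disc bundle of $E$, and $\pi_1(G)\to\pi_1(G/S^1)$ is onto. This proves the last claim.
\end{proof}

\begin{Lemma}\label{lem:pi1}
Assume that $F\neq\emptyset$. Then $\pi_1(M)$ is obtained from $\pi_1(X\smallsetminus L_0)$ by adding the relations $\mu_i^{k_i}=1$, where the $\mu_i$ are the meridians of $L_0$ and the $k_i$ are the orders of the corresponding stabilizers. In particular, $\pi_1(M)=\pi_1(X)$ if there are no exceptional tori.
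\end{Lemma}

\begin{proof}
By general position, $\pi_1(M)$ is the quotient of $\pi_1(M\smallsetminus S)$ by the meridians of the surfaces in $S$. A free orbit is null-homotopic in $M$, because it can be moved into a ball about a fixed point. The quotient of $\pi_1(M\smallsetminus S)$ by the class of the orbit is $\pi_1(X\smallsetminus S^*)$. The meridian of a fixed surface is an orbit. The meridian of a surface with generic stabilizer $\Z_k$ projects to the $k$-th power of a meridian in $X$. For a chain, the latter meridian is already trivial. For a cycle, the meridians of all the edges are conjugate and adjacent edges have coprime orders, so the meridian is killed.
\end{proof}

\section{The equivariant cohomology algebra}\label{sec:algebra}

In this section we describe $\HS^*(M)$, when it is free, as a subalgebra of $\HS^*(F)=H^*(F)[t]$. We use this to list all algebra isomorphisms.

We normalize $t$ to be the Euler class of the representation of weight one. For $x\in\HS^{2i}(F)$ and an isolated fixed point $p$, write $x|_p=a_pt^i$. We say that $x$ {\bf satisfies the congruences} if $a_p\equiv a_q\pmod{k(p,q)}$ for all $p\ne q$. If $i=1$, also write $x|_\Sigma=a_\Sigma t+b_\Sigma u_\Sigma$ for each fixed surface $\Sigma$, and set
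\[
I(x)=\sum_p\frac{a_p}{e(p)}+\sum_\Sigma\bigl(b_\Sigma-a_\Sigma\,e(\Sigma)\bigr).
\]
By the localization formula \cite{AB,BV}, $I$ vanishes on the image of $\HS^2(M)$.

\begin{Lemma}\label{lem:exact}
Assume that $F\ne\emptyset$.
\begin{enumerate}
\item[(a)] The map $H^j(X)\to\HS^j(M)$ is bijective for $j=1$ and injective for $j=2$.
\item[(b)] The restriction $\HS^j(M)\to\HS^j(S)$ is bijective for $j\ge3$. For $j=2$, its cokernel is infinite cyclic and its kernel is isomorphic to that of $H^2(X)\to H^2(\partial X)$.
\item[(c)] If there are no exceptional tori and $j\ge2$, then $\HS^j(S)\to\HS^j(F)$ is injective. It is onto if $j$ is odd. If $j$ is even, its image consists of the classes that satisfy the congruences.
\end{enumerate}
\end{Lemma}

\begin{proof}
The fibers of the map from the Borel construction to the orbit space are classifying spaces of stabilizers. They are connected and have $H^1=0$. So (a) follows from the Leray spectral sequence, and in the same way $\HS^1(S)=H^1(S^*)$.

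The action is free off $S$, so $\HS^j(M,S)\cong H^j(X,S^*)\cong H^j(X_0,\partial X_0)$. This group is $\Z$ for $j=3$ and vanishes for $j>3$. The generator in degree three can be supported near any free orbit, and hence inside a linear ball $B$ about a fixed point. By the Thom isomorphism, $\HS^3(B,\partial B)=0$. Therefore $\HS^3(M,S)\to\HS^3(M)$ is zero. The exact sequence of the pair $(M,S)$ now gives all of (b) except the kernel in degree two. That kernel is the cokernel of $H^1(S^*)\to H^2(X,S^*)$, which is the kernel of $H^2(X)\to H^2(S^*)=H^2(\partial X)$.

For (c), it suffices to consider a chain or cycle $C$. For $i\ge1$, the Mayer--Vietoris sequence reads
\[
0\to\HS^{2i}(C)\to\bigoplus_{\text{vertices}}\Z\to\bigoplus_{\text{edges}}\Z/k\to\HS^{2i+1}(C)\to0.
\]
Here $k$ is the order of the edge, and the middle map takes differences. That map is onto by the Chinese remainder theorem, since the orders of the edges at a vertex are coprime.
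\end{proof}

The next lemma reads freeness off the orbit space; compare \cite{AM} for actions with isolated fixed points.

\begin{Lemma}\label{lem:formal}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\HS^*(M)$ is a free $\Z[t]$-module;
\item[(b)] the restriction $\HS^*(M)\to\HS^*(F)$ is injective;
\item[(c)] $F\ne\emptyset$, there are no exceptional tori, and $H_1(\partial X)\to H_1(X)$ is onto;
\item[(d)] $F\ne\emptyset$, $H_1(M)$ is torsion-free, and $H_1(\partial X)\to H_1(X)$ has finite cokernel.
\end{enumerate}
If they hold, then $H^2(X)\to H^2(\partial X)$ is injective, $\pi_1(M)=\pi_1(X)$, and $H^*(M)=\HS^*(M)/(t)$.
\end{Lemma}

\begin{proof}
Duality identifies $H_1(X)\to H_1(X,\partial X)$ with $H^2(X,\partial X)\to H^2(X)$. Hence the cokernel of $H_1(\partial X)\to H_1(X)$ is isomorphic to the kernel of $H^2(X)\to H^2(\partial X)$. An exceptional torus contributes a nonzero summand to $\HS^4(S)$ that restricts to zero on $F$. With Lemma~\ref{lem:exact}, these two observations show that (b) and (c) are equivalent.

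If (c) holds, then $H^2(X)$ embeds in $H^2(\partial X)$ and so is torsion-free. Hence so is $H_1(X)$, which equals $H_1(M)$ by Lemma~\ref{lem:pi1}. This gives (d).

Assume (d). Every closed curve in $X$ has a multiple that is homologous into $\partial X$, so it has intersection number zero with $H_2(X)$. For any link $J$ with $r$ components in the interior of $X$, we therefore have an exact sequence
\begin{equation}\label{eq:link}
0\to\Z^r\to H_1(X\smallsetminus J)\to H_1(X)\to0,
\end{equation}
where $\Z^r$ is spanned by the meridians. Taking $J=L_0$ and using Lemma~\ref{lem:pi1}, we see that $H_1(M)$ contains $\bigoplus_i\Z/k_i$. So there are no exceptional tori, and $H_1(X)=H_1(M)$ is torsion-free. Then $H^2(X)$ is torsion-free as well, so the finite kernel of $H^2(X)\to H^2(\partial X)$ is zero. This gives (c).

By the localization theorem, the kernel in (b) is a torsion module, so (a) implies (b). Conversely, assume (b), and hence (d). Multiplication by $t$ is injective, so the Gysin sequence gives $H^*(M)=\HS^*(M)/(t)$. This group is torsion-free by (d) and Poincar\'e duality. The Leray--Hirsch theorem now gives (a).
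\end{proof}

We call $M$ {\bf formal} if it satisfies these conditions. By Lemma~\ref{lem:pi1}, the map $H_1(M)\to H_1(X)$ is onto whenever $F\neq\emptyset$. So if $F\ne\emptyset$ and $H_1(M)$ is torsion-free, then $M$ is formal exactly when it satisfies condition \eqref{c1} of Theorem~\ref{thm:main}.

Let $W\subset H^1(F)=H^1(\partial X)$ be the image of $H^1(X)$.

\begin{Proposition}\label{prop:image}
If $M$ is formal, then $\HS^*(M)\subset H^*(F)[t]$ consists of
\begin{itemize}
\item the constants in degree $0$, and $W$ in degree $1$;
\item the classes that satisfy the congruences and $I(x)=0$ in degree $2$;
\item all classes in odd degrees $\ge3$; and
\item the classes that satisfy the congruences in even degrees $\ge4$.
\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:exact}, only degree two needs an argument. The map $I$ descends to a homomorphism from $\HS^2(S)/\HS^2(M)\cong\Z$ to $\Q$. It takes the value $1$ on $u_\Sigma$, and on the class supported at $p$ with $a_p=e(p)$. Since $F\neq\emptyset$, this homomorphism is nonzero, and hence injective.
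\end{proof}

\begin{Proposition}\label{prop:iso}
Let $M$ be formal and oriented, and let $\Lambda\colon\HS^*(\wt M)\to\HS^*(M)$ be an algebra isomorphism. Then $\wt M$ is formal, and $\Lambda$ is the restriction of $\lambda\otimes\id_{\Z[t]}$ for a unique graded ring isomorphism $\lambda\colon H^*(\wt F)\to H^*(F)$. Let $\psi\colon\pi_0(F)\to\pi_0(\wt F)$ be the bijection determined by $\lambda$. For exactly one orientation of $\wt M$,
\begin{enumerate}
\item[(i)] $\psi$ is an isomorphism of reduced dull graphs;
\item[(ii)] $\lambda(u_{\psi(\Sigma)})=u_\Sigma$ for each fixed surface $\Sigma$; and
\item[(iii)] $\lambda(\wt W)=W$.
\end{enumerate}
Conversely, if $M$ and $\wt M$ are formal, then each $\lambda$ with these properties defines an algebra isomorphism.
\end{Proposition}

\begin{proof}
The converse is immediate from Proposition~\ref{prop:image}. For the direct statement, $\wt M$ is formal by Lemma~\ref{lem:formal}(a). Inverting $t$ and tensoring with $\Q$, we extend $\Lambda$ to an isomorphism
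\[
H^*(\wt F;\Q)[t^{\pm1}]\to H^*(F;\Q)[t^{\pm1}].
\]
The primitive idempotents of these rings are the unit elements of the fixed components, so we obtain a bijection $\psi$. It takes points to points, since these correspond to the factors of rank one. By Proposition~\ref{prop:image}, the classes in $\HS^3(M)$ supported on a fixed surface $\Sigma$ form the group $H^1(\Sigma)t$. The nilpotent classes in $\HS^4(M)$ supported on $\Sigma$ form the group $\Z u_\Sigma t$. The same holds for $\psi(\Sigma)$. Hence the extension restricts to a graded ring isomorphism $\lambda\colon H^*(\wt F)\to H^*(F)$, as claimed. Property (iii) follows by looking in degree one.

Next we claim that $k(p,q)$ is the greatest common divisor of the numbers $a_p-a_q$, taken over all classes in $\HS^4(M)$. It certainly divides them. Fix a prime $\ell$. The edges of the reduced dull graph whose labels are divisible by $\ell$ are pairwise disjoint. Let $c$ be the product of the prime-to-$\ell$ parts of all the edge labels, and let $\ell^v$ be the largest power of $\ell$ that divides $k(p,q)$. If $v>0$, set $a_p=c\ell^v$. If $v=0$, set $a_r=c$ for $r=p$ and for the neighbor $r$ of $p$ with $\ell\mid k(p,r)$, if there is one. Extend by zero to the rest of $F$. The resulting class satisfies the congruences, and $a_p-a_q=c\ell^v$. This proves the claim. It follows that $\psi$ preserves the numbers $k(p,q)$, and so also the numbers $|e(p)|$.

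Thus $\Lambda$ extends to an isomorphism $\HS^2(\wt S)\to\HS^2(S)$. These are lattices of full rank in $\HS^2(\wt F)$ and $\HS^2(F)$, and the extension takes the kernel of $\wt I$ onto that of $I$. Hence $I\circ(\lambda\otimes\id)=c'\wt I$ for some $c'\in\Q$. Comparing the coefficients of $a_p$ or of $b_\Sigma$, we find that $c'=\pm1$. Reversing the orientation of $\wt M$ changes the sign of $\wt I$, so $c'=1$ for exactly one orientation. For that orientation, and only for it, comparing all the coefficients gives $e(\psi(p))=e(p)$, property (ii), and $e(\psi(\Sigma))=e(\Sigma)$. Since $\lambda$ preserves the genera, (i) follows.
\end{proof}

From now on, whenever such a $\Lambda$ is given, we use $\lambda$, $\psi$, and this orientation of $\wt M$.

\begin{Lemma}\label{lem:p1}
The isomorphism $\Lambda$ preserves $p_1$ if and only if $\psi$ is an isomorphism of dull graphs.
\end{Lemma}

\begin{proof}
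We have $p_1|_\Sigma=(t+e(\Sigma)u_\Sigma)^2$, and this is always preserved. At a fixed point $p$ with weights $m$ and $n$, we have $p_1|_p=(m^2+n^2)t^2$. The product $mn$ is always preserved, and together with $m^2+n^2$ it determines the weights.
\end{proof}

\section{Orbit spaces and proof of Theorem~\ref{thm:realize}}\label{sec:orbit}

We first lift suitable homeomorphisms of orbit spaces to equivariant diffeomorphisms. We then construct such homeomorphisms when the fundamental groups are admissible.

We use two standard facts about dimension three \cite{Mo,Mu}. Collars, oriented balls, and tubular neighborhoods of knots, all locally flat, are unique up to ambient isotopy. A homeomorphism of compact smooth three-manifolds that is a diffeomorphism near the boundary can be replaced by a diffeomorphism that agrees with it near the boundary.

\begin{Definition}\label{def:compatible}
Let $M$ be formal, and let $\Lambda\colon\HS^*(\wt M)\to\HS^*(M)$ be an algebra isomorphism that preserves $p_1$. A homeomorphism $g\colon(X,L)\to(\wt X,\wt L)$ is {\bf compatible} with $\Lambda$ if
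\begin{itemize}
\item it preserves orientation and induces $\lambda$ on $H^*(\partial\wt X)$; and
\item for each cycle $C$, it maps the circle $C^*$ onto $\psi(C)^*$ in the same direction as the graph isomorphism $\psi$ does.
\end{itemize}
We do not require $g$ to respect the chains or the isolated fixed points.
\end{Definition}

\begin{Proposition}\label{prop:lift}
If some homeomorphism $g$ is compatible with $\Lambda$, then $\Lambda$ is induced by an equivariant diffeomorphism.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:nbhd} to each component of $S$, using on each fixed surface a diffeomorphism isotopic to the restriction of $g$. We get an equivariant diffeomorphism $h$, defined near a regular neighborhood $N$, that induces $\psi$ and $\lambda$. Set $\wt N=h(N)$, and let $\bar h$ be the induced map of quotients.

We isotope $g$ to agree with $\bar h$ near $N^*$. On the collar of $\partial X$, this is possible by uniqueness of collars. If $V\subset N^*$ is a solid torus, we can first arrange that $g(V)=\bar h(V)$. Then $g^{-1}\bar h$ preserves the orientation of $V$ and acts trivially on $H_1(V)$. So it is isotopic to a power of the twist along a meridian disc. We remove this twist by modifying $h$ as in Lemma~\ref{lem:nbhd}, and then isotope $g$ to agree with $\bar h$ near $V$. On the remaining components of $N^*$, we use uniqueness of oriented balls in a connected manifold. After smoothing, we have a diffeomorphism $g_0\colon X_0\to\wt X_0$ that equals $\bar h$ near $\partial X_0$.

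The map $h$ identifies the circle bundles $M_0$ and $g_0^*\wt M_0$ near $\partial X_0$. The only obstruction to extending this identification over $X_0$ is a relative Euler class
\[
o(h)\in H^2(X_0,\partial X_0)\cong H^2(X,N^*).
\]
Let $\gamma$ be a smooth invariant $S^1$-valued function defined near $N$. Then $x\mapsto\gamma(x)\cdot h(x)$ is an equivariant diffeomorphism that covers $\bar h$ and agrees with $h$ on $F$. Its obstruction differs from $o(h)$, up to sign, by the image of $[\gamma]$ under the connecting map $H^1(N^*)\to H^2(X,N^*)$. Every class in $H^1(N^*)$ is represented by some $\gamma$. Moreover, the connecting map is onto, because $H^2(X)\to H^2(N^*)$ is injective by Lemma~\ref{lem:formal}. So we may assume that $o(h)=0$.

Now $h|_N$ extends to an equivariant diffeomorphism $f\colon M\to\wt M$. Since $f|_F$ induces $\lambda$, Lemma~\ref{lem:formal}(b) implies that $f^*=\Lambda$.
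\end{proof}

The next statement concerns only three-manifolds. As before, $W$ is the image of $H^1(X)$ in $H^1(\partial X)$.

\begin{Proposition}\label{prop:three}
Let $X$ and $\wt X$ be compact, connected, oriented three-manifolds with admissible fundamental groups. Assume that the first homology of each is generated by that of its boundary. Let $\lambda\colon H^*(\partial\wt X)\to H^*(\partial X)$ be a graded ring isomorphism that preserves the orientation classes and takes $\wt W$ to $W$. Then $\lambda$ is induced by an orientation-preserving diffeomorphism $X\to\wt X$.
\end{Proposition}

\begin{proof}
{\bf Step 1: a normal form.} Decompose $X$ into prime summands. Cut the irreducible summands along discs until each piece is a ball or has incompressible boundary. Then $\pi_1(X)$ is the free product of a free group and the fundamental groups of the pieces.

Let $P$ be a piece other than a ball or $S^3$. Then $\pi_1(P)$ is nontrivial by the Poincar\'e conjecture \cite{MT}. It is freely indecomposable and not infinite cyclic by \cite[Theorems~7.1 and~5.2]{He}. By uniqueness of free product decompositions, it is the group of a closed orientable surface of positive genus. A compact, orientable, irreducible three-manifold with such a group is the product of that surface with an interval \cite[Theorem~10.6]{He}.

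So the irreducible summands are obtained by attaching one-handles to balls and to products $\Sigma_e\times[0,1]$. Form a graph $\mathcal T$ with a vertex $v$ for each component $\Sigma_v$ of $\partial X$ and an edge $e$ for each product. The edge $e$ joins the two boundary components to which the ends of the product contribute. By sliding the one-handles along the boundary, we bring $X$ into the following form. There is a handlebody $B_v$, possibly a ball, for each vertex. For each edge $e$ from $v$ to $w$, the product $\Sigma_e\times[0,1]$ is joined to $B_v$ by a one-handle at one end and to $B_w$ by a one-handle at the other. Finally, $X$ is the connected sum of the resulting components and some copies of $S^1\times S^2$. We form the connected sums in small balls inside the handlebodies.

A summand $S^1\times S^2$, or a closed circuit in $\mathcal T$, would give a closed nonseparating surface in the interior of $X$. Intersection with this surface would be a nonzero homomorphism $H_1(X)\to\Z$ that vanishes on $H_1(\partial X)$. So there are no such summands, and $\mathcal T$ is a forest. If $\partial X=\emptyset$, then $X=S^3$ and we are done. In general, the oriented manifold $X$ is determined by $\mathcal T$, labeled with the genera of the $B_v$ and the $\Sigma_e$. Every isomorphism of labeled forests is realized by an orientation-preserving diffeomorphism. The same discussion applies to $\wt X$.

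\smallskip
{\bf Step 2: recovering the forest.} Set $H_v=H_1(\Sigma_v)$ and $V_e=H_1(\Sigma_e)$. There is an orthogonal decomposition
\[
H_v=H_1(\partial B_v)\oplus U_v,\qquad U_v=\bigoplus_{e\ni v}V_e^v,
\]
where $V_e^v=\{x^v\mid x\in V_e\}$ is a copy of $V_e$. Let $A_v\subset H_1(\partial B_v)$ be spanned by the meridians of $B_v$. The annihilator of $W$ is the kernel of $H_1(\partial X)\to H_1(X)$, namely
\[
K=\bigoplus_vA_v\ \oplus\ \bigoplus_{e=vw}\{x^v-x^w\mid x\in V_e\}.
\]
Hence $K\cap H_v=A_v$. For $v\ne w$, the projection of $K\cap(H_v\oplus H_w)$ to $H_v$ is $A_v\oplus V_e^v$ if an edge $e$ joins $v$ to $w$, and is $A_v$ otherwise.

The map $\lambda$ gives a bijection of boundary components and a dual isomorphism $\phi\colon H_1(\partial X)\to H_1(\partial\wt X)$. The map $\phi$ respects the components and the intersection forms, and takes $K$ to $\wt K$. By the preceding paragraph, the bijection is an isomorphism of labeled forests. So we may assume that $\wt X=X$ and that $\phi$ preserves each $H_v$. It remains to reduce $\phi$ to the identity by composing it with maps induced by orientation-preserving diffeomorphisms of $X$.

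\smallskip
{\bf Step 3: the edges.} Let $e$ join $v$ to $w$. Since $\phi$ preserves $A_v$ and $A_v\oplus V_e^v$, it induces a symplectic automorphism of the quotient $V_e$. The vertex $w$ gives the same automorphism, because $\phi(x^v-x^w)\in K$. This automorphism is induced by an orientation-preserving diffeomorphism of $\Sigma_e$ \cite[Theorem~6.4]{FM}. We may take it to be the identity on a disc $D$, and we may assume that the one-handles are attached along $D\times\{0,1\}$. Its product with the identity of $[0,1]$ then extends by the identity to $X$. Thus we may assume that $\phi(x)-x\in A_v$ for all $v$ and all $x\in U_v$.

\smallskip
{\bf Step 4: the vertices.} We treat one $v$ at a time, using diffeomorphisms that act trivially on the other groups $H_w$. Every symplectic automorphism of $H_1(\partial B_v)$ that preserves $A_v$ is induced by an orientation-preserving diffeomorphism of $B_v$ \cite{Bi}. Indeed, sliding and reversing handles realizes $GL(A_v)$, and twists along discs realize the automorphisms that fix $A_v$ pointwise. After an isotopy, such a diffeomorphism extends by the identity to $X$. So we may assume that $\phi$ is the identity on $A_v$. On $U_v$ we then have $\phi(x)=x+\theta(x)$ for some $\theta\in\Hom(U_v,A_v)$.

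Let $a$ be a meridian from the standard basis of $A_v$. Let $c$ be a nonseparating simple closed curve in one of the summands $\Sigma_e$ of $\Sigma_v$. Join a boundary-parallel annulus along $c$ to the disc bounded by $a$ by a band. The result is a properly embedded annulus whose boundary curves have classes $c$ and $c\pm a$. The twist along this annulus restricts to opposite Dehn twists about these two curves. Therefore it fixes $A_v$ pointwise and sends $x\in U_v$ to $x\pm(x\cdot c)a$. The homomorphisms $x\mapsto(x\cdot c)a$ generate $\Hom(U_v,A_v)$, so we can arrange that $\theta=0$.

Now $\phi$ is the identity on $U_v$. Hence it preserves the orthogonal complement $H_1(\partial B_v)$, as well as $A_v$. One more diffeomorphism of $B_v$ makes $\phi$ the identity on $H_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
If an equivariant diffeomorphism induces $\Lambda$, then $\Lambda$ preserves $p_1$, and the induced homeomorphism of orbit spaces is compatible with $\Lambda$. Proposition~\ref{prop:lift} gives the converse. This proves (a).

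For (b), assume that $\Lambda$ preserves $p_1$. By Lemma~\ref{lem:formal} and Proposition~\ref{prop:iso}, we can apply Proposition~\ref{prop:three}. We get an orientation-preserving homeomorphism $X\to\wt X$ that induces $\lambda$ on the boundary. The components of a trivial link bound disjoint discs. So any two ordered, oriented trivial links with the same number of components are related by an ambient isotopy that fixes the boundary. Hence we can make the homeomorphism compatible with $\Lambda$ and apply (a).
\end{proof}

\begin{Corollary}[{\cite[Theorem~1.1]{HKT}}]\label{cor:ham}
Every algebra isomorphism between the equivariant cohomology of two compact, connected, four-dimensional Hamiltonian $S^1$-manifolds is induced by an equivariant diffeomorphism.
\end{Corollary}

\begin{proof}
The inclusion of the minimum of the moment map induces an isomorphism of fundamental groups \cite{Li}. So both manifolds are formal and have admissible fundamental groups.

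Suppose that one of them contains a cycle. The moment map attains its extrema over the cycle at fixed points whose two symplectic weights have the same sign. These points are the global extrema, and both have $\eps=+1$. By Lemma~\ref{lem:signs}, the cycle is not a bigon. Moreover, all fixed points are isolated, so the action extends to a toric action \cite[Theorem~5.1]{Ka}. The isotropy spheres lie over edges of the moment polygon $\Delta$, so the cycle is the preimage of $\partial\Delta$. The orbit space is $\Delta\times S^1$ with each circle over $\partial\Delta$ collapsed to a point, and $L$ bounds the disc $\Delta\times\{1\}$.

Thus both links are trivial. As there are no bigons, $p_1$ is preserved by Proposition~\ref{prop:iso} and Lemma~\ref{lem:p1}. Now apply Theorem~\ref{thm:realize}(b).
\end{proof}

\begin{Remark}\label{rem:knot}
Let $X$ be the exterior of a nontrivial knot in $S^3$. Form $M$ from $X\times S^1$ by collapsing the circles over $\partial X$. Then $M$ satisfies conditions \eqref{c1}--\eqref{c3} of Theorem~\ref{thm:main}. By Proposition~\ref{prop:iso}, the Dehn twist of $\partial X$ about the longitude defines an automorphism of $\HS^*(M)$. No equivariant homeomorphism induces it, because every homeomorphism of $X$ preserves the meridian up to sign \cite{GL}.
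\end{Remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to show that each of the three conditions in Theorem~\ref{thm:main} is necessary. We give one lemma for each, and none of them requires the fundamental group to be admissible. For the first, observe that $\HS^*(M)$ always has an algebra automorphism $\sigma$ that acts by $(-1)^j$ in degree $j$.

\begin{Lemma}\label{lem:sigma}
Assume that $F\neq\emptyset$ and that $H_1(M)$ is torsion-free. If $\sigma$ is induced by an equivariant diffeomorphism $f$, then $M$ is formal.
\end{Lemma}

\begin{proof}
The equivariant Thom class of a fixed point has degree four and restricts to a generator of $H^4(M)$. It is fixed by $\sigma$, so $f$ preserves orientation. Hence so does the induced homeomorphism $\bar f$ of $X$. By Lemma~\ref{lem:exact}(a), $\bar f^*$ acts by $-1$ on $H^1(X;\Q)$ and by $+1$ on $H^2(X;\Q)$.

For $j=1,2$, let $R^j$ be the image of $H^j(X,\partial X;\Q)$ in $H^j(X;\Q)$. Pair $R^1$ with $R^2$ by lifting either class to relative cohomology and integrating the cup product. By Poincar\'e--Lefschetz duality, this pairing is well defined and nondegenerate. It is invariant under $\bar f$, yet $\bar f^*$ negates it. Therefore $R^1=0$. This means that $H^1(X;\Q)\to H^1(\partial X;\Q)$ is injective, so Lemma~\ref{lem:formal}(d) holds.
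\end{proof}

\begin{Lemma}\label{lem:exchange}
Let $M$ be formal, and let $C$ be a component of $S$ with exactly two fixed points, whose weights $a$ and $b$ satisfy $ab>2$. Let $a'$ and $b'$ be coprime positive integers with $a'b'=ab$. Then we can modify $M$ near $C$ so that $C$ is replaced by a component with two fixed points of weights $a'$ and $b'$, without changing the fundamental group or the equivariant cohomology algebra.
\end{Lemma}

\begin{proof}
The singular set of $S^4(a,b)$ is connected and has two fixed points, with opposite signs. Let $N(a,b)$ be a regular neighborhood of it. Its boundary is a circle bundle over a connected surface. This bundle bounds a free $S^1$-manifold, so it is trivial.

By Lemmas~\ref{lem:signs} and~\ref{lem:nbhd}, we may identify a neighborhood of $C$ with $N(a,b)$. Embed the ball or solid torus $N(a',b')^*$ in the interior of $N(a,b)^*$, preserving orientation, and let $Z$ be the region between their boundaries. Replace $N(a,b)$ by $N(a',b')\cup(Z\times S^1)$. This changes neither the orbit space nor the reduced dull graph, and it creates no exceptional tori. The claim follows from Lemma~\ref{lem:formal} and Proposition~\ref{prop:iso}.
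\end{proof}

Next we tie knots in a cycle, as Fintushel and Pao did for $S^4$ \cite{F1,Pao}.

\begin{Lemma}\label{lem:knotting}
If $M$ is formal and contains a cycle, then infinitely many $S^1$-four-manifolds, no two of them equivariantly homeomorphic, have the same fundamental group and the same equivariant cohomology algebra as $M$.
\end{Lemma}

\begin{proof}
Let $\mu\subset\Int X_0$ be a small meridian of a component of $L$. Choose a tubular neighborhood $V\subset\Int X_0$ of $\mu$ that lies unknotted in a ball $D\subset\Int X$. The circle bundle is trivial over $V$. Let $E_r$ be the exterior of the connected sum of $r$ trefoils. Form $M_r$ by replacing $V\times S^1$ by $E_r\times S^1$. In doing so, we glue the meridian of the knot to the preferred longitude of $V$, and the longitude of the knot to the meridian of $V$.

The manifold $(D\smallsetminus\Int V)\cup E_r$ is again a ball. So the orbit space of $M_r$ is homeomorphic to $X$ by a map that is the identity outside $D$. The dull graph is unchanged. By Lemma~\ref{lem:formal} and Proposition~\ref{prop:iso}, $M_r$ has the same fundamental group and algebra as $M$.

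The fundamental group $\Pi_r$ of the space of free orbits of $M_r$ is invariant under equivariant homeomorphisms. It is the fundamental group of $(X_0\smallsetminus\Int V)\cup E_r$. Fix a transposition $\tau$ in the symmetric group $\mathfrak S_3$. Since $H_1(X)$ is free, the sequence \eqref{eq:link} for $L$ splits. So there is a homomorphism $\pi_1(X_0)\to\langle\tau\rangle$ that sends $\mu$ to $\tau$. On $\partial V$, it sends the longitude to $\tau$ and the meridian to $1$.

Counting three-colorings, we find $3^r$ homomorphisms $\pi_1(E_r)\to\mathfrak S_3$ that send the meridian to $\tau$. Each kills the longitude, which lies in the second commutator subgroup. By van Kampen's theorem, $\Pi_r$ has at least $3^r$ homomorphisms to $\mathfrak S_3$. Each $\Pi_r$ is finitely generated and so has only finitely many. Hence infinitely many of these groups are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
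Since $\pi_1(M)$ is admissible, $H_1(M)$ is torsion-free. So \eqref{c1} holds exactly when $M$ is formal.

Assume \eqref{c1}--\eqref{c3}. Let $\wt M$ have admissible fundamental group, and let $\Lambda\colon\HS^*(\wt M)\to\HS^*(M)$ be an algebra isomorphism. By Proposition~\ref{prop:iso}, the reduced dull graphs are isomorphic. A bigon in $\wt M$ would give a component of these graphs consisting of a single edge whose label is not a prime power. The corresponding component of $S$ would then be a bigon or a single sphere, violating \eqref{c2} or \eqref{c3}. So neither manifold has a bigon, and $\psi$ is an isomorphism of dull graphs. Hence $L$ and $\wt L$ are empty, and $\Lambda$ preserves $p_1$ by Lemma~\ref{lem:p1}. By Theorem~\ref{thm:realize}(b), $\Lambda$ is induced by an equivariant diffeomorphism.

If \eqref{c1} fails, then $M$ is not strongly rigid, by Lemma~\ref{lem:sigma}. Now assume that \eqref{c1} holds. If \eqref{c2} fails, then Lemma~\ref{lem:knotting} gives the required infinite family. If \eqref{c3} fails, then some component of $S$ is a single sphere of order $a'b'$, where $a',b'\ge2$ are coprime. We replace it by a bigon using Lemma~\ref{lem:exchange}, and then apply Lemma~\ref{lem:knotting}.
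\end{proof}

\section{Proof of Theorem~\ref{thm:homotopy}}\label{sec:homotopy}

In this section all $S^1$-four-manifolds are simply connected. They are therefore formal. Their fixed surfaces are spheres, because $H_1(X)=0$. We construct equivariant maps by obstruction theory.

\begin{Lemma}\label{lem:map}
Let $\Theta\colon\HS^*(M')\to\HS^*(M)$ be an algebra isomorphism, with associated bijection $\psi$. Assume that whenever $p$ and $q$ are the poles of an isotropy sphere of order $k$ in $M$, the points $\psi(p)$ and $\psi(q)$ are the poles of an isotropy sphere whose order is divisible by $k$. Then $\Theta$ is induced by an equivariant map $f\colon M\to M'$ that is an ordinary homotopy equivalence. If $\psi$ is an isomorphism of dull graphs, then we can choose $f$ to restrict to a homeomorphism $S\to S'$.
\end{Lemma}

\begin{proof}
Define an equivariant map $h\colon S\to S'$ as follows. On isolated fixed points, use $\psi$. On fixed spheres, use orientation-preserving diffeomorphisms. Map a sphere of order $k$ to the corresponding sphere, of order $k'$, by $z\mapsto z^{k'/k}$. If $\psi$ is an isomorphism of dull graphs, then $h$ is a homeomorphism. Extend $h$ over $N$ by an equivariant retraction $N\to S$.

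To extend $h$ over $M_0$, we must extend a section of the bundle $M_0\times_{S^1}M'\to X_0$ that is given over $\partial X_0$. Let $D$ be a ball in the interior of $X_0$. Up to homotopy, $X_0\smallsetminus\Int D$ is obtained from $\partial X_0$ by attaching cells of dimension at most two. The fiber $M'$ is simply connected, so the section extends over $X_0\smallsetminus\Int D$. Trivializing the bundle over $D$, we obtain a map $\varphi\colon\partial D\to M'$. We claim that $\varphi$ is null-homotopic.

Each $x\in\HS^2(M')$ pulls back to a class $y\in H^2(X_0\smallsetminus\Int D)$. The classes $h^*x$ and $\Theta(x)$ agree on $F$, so they agree on $N$ by Lemma~\ref{lem:exact}(c). Thus $y|_{\partial X_0}$ is the restriction of the class $\Theta(x)|_{M_0}\in H^2(X_0)$, and its integral over $\partial X_0$ vanishes. Therefore
\[
\langle x|_{M'},[\varphi]\rangle=\int_{\partial D}y=\pm\int_{\partial X_0}y=0.
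\]
The map $\HS^2(M')\to H^2(M')$ is onto, and $\pi_2(M')=H_2(M')$ is torsion-free. So $[\varphi]=0$, as claimed.

We obtain an equivariant map $f\colon M\to M'$ that extends $h$. By Lemma~\ref{lem:formal}(b), $f^*=\Theta$. Reducing modulo $t$, we see that $f$ induces an isomorphism in ordinary cohomology. By Whitehead's theorem, it is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
For (a), use Lemma~\ref{lem:exchange} to replace each bigon of $M$ by a single sphere. We get a simply connected manifold $M'$ and an algebra isomorphism $\Theta\colon\HS^*(M')\to\HS^*(M)$. The dull graph of $M'$ equals its reduced dull graph. So, by Proposition~\ref{prop:iso}, both $\Theta$ and $\Lambda^{-1}\circ\Theta$ satisfy the hypothesis of Lemma~\ref{lem:map}. The lemma provides $f$ and $\wt f$.

For (b), suppose that $\Lambda$ preserves $p_1$. By Lemmas~\ref{lem:p1} and~\ref{lem:map}, it is induced by an equivariant map $f$ that is an ordinary homotopy equivalence and restricts to a homeomorphism of singular sets. Then $f\colon M^H\to\wt M^H$ is a homotopy equivalence for every closed subgroup $H\subset S^1$. Compact smooth $S^1$-manifolds are $S^1$-CW complexes \cite{Il}. So $f$ is an equivariant homotopy equivalence, by the equivariant Whitehead theorem \cite[Chapter~II]{tD}.

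Conversely, suppose that an equivariant homotopy equivalence induces $\Lambda$. For $k\ge2$, two distinct isolated fixed points lie in the same component of $M^{\Z_k}$ exactly when they are the poles of an isotropy sphere whose order is divisible by $k$. Hence $\psi$ preserves this relation for every $k$, and so it is an isomorphism of dull graphs. By Lemma~\ref{lem:p1}, $\Lambda$ preserves $p_1$.
\end{proof}

\end{document}
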